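\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}

\title{The Strong Simplex Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharper form of the strong simplex conjecture of Mubayi and
Ramadurai, for all parameters. Let $2\le d<k$ and $(d+1)k\le dv$. Apart
from full stars, every family of at least $\binom{v-1}{k-1}$ $k$-subsets
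of $[v]$ has members $A,A_1,\ldots,A_{d+1}$ such that
$A_1\cap\cdots\cap A_{d+1}=\varnothing$ and the sets $A\setminus A_i$
partition $A$ into nonempty parts. This strengthens both Huang's simplex
theorem and the simplex-cluster theorem of Wu and Feng. When
$dk\le(d-1)v$, any feasible sizes of the parts can be prescribed. We also
determine the largest non-uniform $d$-simplex-free families for all $v$
and $d\ge2$, proving a conjecture of Picollelli.

\medskip
\textbf{2020 MSC:} Primary 05D05; Secondary 05C65, 05C50.

\textbf{Keywords:} Strong simplex; Erd\H{o}s--Chv\'atal simplex
conjecture; Erd\H{o}s--Ko--Rado theorem; Ratio bound.
\end{abstract}

\section{Introduction}

Write $V=[v]=\{1,\ldots,v\}$, and write $\binom Vk$ for the collection of
$k$-subsets of $V$. For $\alpha\in V$, the family
\[
 \mathcal S_\alpha(V,k)=\Bigl\{A\in\binom Vk:\alpha\in A\Bigr\}
\]
is the \emph{full star} with centre $\alpha$. By the
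Erd\H{o}s--Ko--Rado (EKR) theorem \cite{EKR}, when $v\ge2k$ its size
$\binom{v-1}{k-1}$ is the largest possible for an \emph{intersecting}
family, that is, one without two disjoint members.

Stars avoid many other configurations. A \emph{$d$-simplex} consists of
$d+1$ sets that have no common point, although any $d$ of them do.
Erd\H{o}s \cite{Erdos} for $d=2$, and Chv\'atal \cite{Chvatal} in general,
conjectured that full stars are the only largest $d$-simplex-free
subfamilies of $\binom Vk$ whenever $2\le d<k$ and $(d+1)k\le dv$.
Partial results are due to Chv\'atal \cite{Chvatal}, Frankl \cite{Frankl},
Frankl and F\"uredi \cite{FF}, Mubayi and Verstra\"ete \cite{MV}, Keevash
and Mubayi \cite{KM}, Keller and Lifshitz \cite{KL}, and Currier
\cite{Currier}. Huang \cite{Huang} recently completed the proof.

Two strengthenings of this conjecture have been proposed. Keevash and
Mubayi \cite{KM} conjectured that it is enough to forbid
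\emph{$d$-simplex-clusters}, the $d$-simplices whose union has at most $2k$
points. After work of Lifshitz \cite{Lifshitz} and Currier \cite{Currier},
this was proved in full by Wu and Feng \cite{WF}. The second strengthening
asks for one more set. A \emph{strong $d$-simplex} consists of a
$d$-simplex $A_1,\ldots,A_{d+1}$ and a set $A$ that meets
$\bigcap_{i\ne j}A_i$ for every $j$. Mubayi and Ramadurai \cite{MR} made
the following conjecture.

\begin{conjecture}\label{conj:MR}
Let $2\le d<k$ and $(d+1)k<dv$. A family $\F\subseteq\binom Vk$ with no
strong $d$-simplex has at most $\binom{v-1}{k-1}$ members, and only full
stars attain this size.
\end{conjecture}

Feng and Liu \cite{FL} treated the case $k=d+1$. Jiang, Pikhurko and Yilma
\cite{JPY} proved the conjecture for fixed $k\ge d+2$ and sufficiently
large $v$. In that range F\"uredi and \"Ozkahya \cite{FO} found a more
rigid configuration by the delta-system method. Their
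\emph{$\ba$-cluster} has a host set $A$ and further $k$-sets $A_i$, such
that the differences $A\setminus A_i$ partition $A$ into parts of given
sizes and the differences $A_i\setminus A$ are pairwise disjoint. It has
exactly $2k$ points, so it cannot occur when $v<2k$.

We keep their partition and relax the disjointness. Let
$\ba=(a_1,\ldots,a_{d+1})$ be a sequence of positive integers with sum $k$.
A \emph{hosted $d$-simplex of type $\ba$} consists of $k$-sets
$A,A_1,\ldots,A_{d+1}$ such that
\[
 A\setminus A_1,\ldots,A\setminus A_{d+1}\ \text{partition }A,
 \qquad |A\setminus A_i|=a_i,
 \qquad \bigcap_{i=1}^{d+1}A_i=\varnothing.
\]
The set $A$ is its \emph{host}. For each $j$, the nonempty set
$A\setminus A_j$ lies in $A$ and in every $A_i$ with $i\ne j$. Moreover,
the union of all $d+2$ sets has at most $k+\sum_ia_i=2k$ points. So a
hosted $d$-simplex is a strong $d$-simplex, and it contains a
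$d$-simplex-cluster. Our main result therefore implies the theorems of
Huang and of Wu and Feng.

\begin{theorem}\label{thm:main}
Let $2\le d<k$ and $(d+1)k\le dv$. If $\F\subseteq\binom Vk$ contains no
hosted $d$-simplex, then
\[
 |\F|\le\binom{v-1}{k-1},
\]
with equality exactly for full stars. In particular,
Conjecture~\ref{conj:MR} holds.
\end{theorem}

We deduce this from a result that fixes the type and counts the hosts.

\begin{theorem}\label{thm:types}
Let $d\ge2$, and let $\ba=(a_1,\ldots,a_{d+1})$ be integers with sum $k$
and $1\le a_i\le v-k$. Suppose that
\[
 \textup{(i)}\quad dk\le(d-1)v
 \qquad\text{or}\qquad
 \textup{(ii)}\quad a_1+a_2=v-k.
\]
Then every $\F\subseteq\binom Vk$ has at least
\[
 \frac{v}{v-k}\left(|\F|-\binom{v-1}{k-1}\right)
\]
members that host a simplex of type $\ba$ in $\F$. If
$|\F|=\binom{v-1}{k-1}$ and there is no such member, then $\F$ is a full
star.
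\end{theorem}

The condition $a_i\le v-k$ is necessary for the type to occur at all. For
$v\ge2k$, part (i) applies to every type. We do not know whether every
feasible type is forced when $dk>(d-1)v$, and our argument does not make
the sets $A_i\setminus A$ pairwise disjoint.

Erd\H{o}s also asked about families of sets of arbitrary sizes, and Milner
settled the case of triangles (see \cite{MV}). Keevash and Mubayi \cite{KM}
found the largest $d$-simplex-free subfamilies of $2^V$ when $v$ is
sufficiently large in terms of $d$. Picollelli \cite{Picollelli} did so for
$d=3$ and all $v$, and conjectured the answer for all $d$ and $v$, even
under an upper bound on the sizes of the sets
\cite[Conjecture~2]{Picollelli}. We prove his conjecture.

\begin{theorem}\label{thm:nonuniform}
Let $2\le d<\ell\le v$. If $\F$ is a $d$-simplex-free family of subsets of
$V$, each of size at most $\ell$, then
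\[
 |\F|\le\sum_{j=0}^{\ell-1}\binom{v-1}{j}+\sum_{j=0}^{d-1}\binom{v-1}{j}.
\]
Equality holds exactly when, for some $\alpha\in V$,
\[
 \F=\{A\subseteq V:\alpha\in A,\ |A|\le\ell\}\cup\{A\subseteq V:|A|<d\}.
\]
\end{theorem}

The proof of Theorem~\ref{thm:types} gives each subset $X$ of a member $A$
a weight, which is large when there are few ways to exchange $X$ for points
outside $A$ while staying in $\F$. A weighted ratio bound
(Lemma~\ref{lem:ratio}) limits the total weight in each link. On the other
hand, under condition (i), if $A$ is not a host, then the parts of every
partition of $A$ of type $\ba$ have total weight at least one
(Lemma~\ref{lem:local}). Under condition (ii), the first two parts are
handled together. The idea of summing an inequality over links follows
Currier \cite{Currier}. Wu and Feng \cite{WF} refined his inequality for
$d=2$, and they used the Kneser spectrum on small ground sets. Our proof
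does not use any previously known case of the simplex conjecture with
$d\ge2$.

Section~\ref{sec:preliminaries} collects the standard tools.
Theorems~\ref{thm:main} and~\ref{thm:types} are proved in
Section~\ref{sec:uniform}, and Theorem~\ref{thm:nonuniform} in
Section~\ref{sec:nonuniform}.

\section{Preliminaries}\label{sec:preliminaries}

Two known results identify the extremal families. The first is the EKR
theorem with its equality case \cite{EKR,GM}.

\begin{lemma}\label{lem:ekr}
Let $a\ge1$ and $n>2a$. An intersecting family of $a$-subsets of an $n$-set
has at most $\binom{n-1}{a-1}$ members, and only full stars attain this
size.
\end{lemma}

The \emph{degree} of a set in a family is the number of members containing
it. The second result is a special case of the equality statement in
Bollob\'as's set-pair theorem. A direct proof is given in
\cite[Lemma~3.5]{Huang}.

\begin{lemma}\label{lem:rigidity}
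Let $2\le k<v$. Suppose that $\F\subseteq\binom Vk$ has $\binom{v-1}{k-1}$
members, each with exactly one $(k-1)$-subset of degree one. Then $\F$ is a
full star.
\end{lemma}

We also need the eigenspaces of the Johnson scheme
\cite[Chapter~6]{GM}, in the form described in \cite{Filmus}. Inner
products and norms are taken with respect to the uniform probability
measure.

\begin{lemma}\label{lem:johnson}
Let $|W|=n$ and $0\le t\le n$. The space of real functions on $\binom Wt$
is the orthogonal direct sum of $U_0,\ldots,U_{\min(t,n-t)}$, where $U_j$
is spanned by the functions
\[
 \varphi(T)=\prod_{l=1}^j\bigl(\one_{x_l\in T}-\one_{y_l\in T}\bigr)
\]
with $x_1,y_1,\ldots,x_j,y_j$ distinct points of $W$.
\end{lemma}

Let $s,t\ge1$ and $s+t\le n$. For a function $h$ on $\binom Wt$ and
$S\in\binom Ws$, let $(K_{s,t}h)(S)$ be the average of $h$ over the
$t$-sets disjoint from $S$. The adjoint of $K_{s,t}$ is $K_{t,s}$. The
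following facts are well known, and we recall their derivation.

\begin{lemma}\label{lem:spectrum}
If $h$ has mean zero, then
\[
 \|K_{s,t}h\|^2\le\frac{st}{(n-s)(n-t)}\|h\|^2.
\]
If $n=a+r$ with $1\le a\le r$, then the least eigenvalue of $K_{a,a}$ is
$-a/r$. If $a<r$, the corresponding eigenspace is $U_1$, and the
disjointness graph on $\binom Wa$ is connected.
\end{lemma}
\begin{proof}
Take $\varphi\in U_j$ as in Lemma~\ref{lem:johnson}. By symmetry,
$(K_{s,t}\varphi)(S)=0$ unless $S$ contains exactly one point of each pair
$\{x_l,y_l\}$. If it does, only the $t$-sets containing the other $j$
points contribute. Hence
\[
 (K_{s,t}\varphi)(S)=(-1)^j\prod_{l=0}^{j-1}\frac{t-l}{n-s-l}\cdot\varphi(S).
\]
So $K_{t,s}K_{s,t}$ vanishes on $U_j$ if $j>s$, and otherwise acts on it as
multiplication by
\[
 \prod_{l=0}^{j-1}\frac{t-l}{n-s-l}\cdot\frac{s-l}{n-t-l}.
\]
Each fraction is at most one, which gives the first assertion. The
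eigenvalue of $K_{a,a}$ on $U_j$ is $(-1)^j\prod_{l<j}(a-l)/(r-l)$. This
gives the others; connectivity holds because the eigenvalue $1$ is simple
when $a<r$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:types}}
\label{sec:uniform}

Let $R$ be an $r$-set and $1\le a\le r$. For $\Nn\subseteq\binom Ra$, put
$\theta=a/r$, let $\nu=|\Nn|/\binom ra$ be the density of $\Nn$, and define
its \emph{weight} by
\[
 \omega(\Nn)=\frac{\theta(1-\nu)}{\theta+\nu}.
\]
The weight decreases strictly with $\nu$. It equals $1$ for the empty
family, $(1-\theta)/2$ for a full star, and $0$ for the complete family.

Our first lemma follows the ratio-bound proof of the EKR theorem
\cite{Lovasz}, with the indicator function replaced by reciprocal degree
weights like those in the Caro--Wei bound. Keeping only the terms of weight
one gives the inequality of Borg and of Borg and Leader used in
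\cite[Theorem~3]{Currier}.

\begin{lemma}\label{lem:ratio}
Let $1\le a\le r$, $\theta=a/r$, $|W|=a+r$, and $\Ll\subseteq\binom Wa$.
For $X\in\Ll$, let $\Nn(X)=\Ll\cap\binom{W\setminus X}{a}$, and let
$\nu(X)$ be its density in $\binom{W\setminus X}a$. Then
\begin{equation}\label{eq:ratio}
 \sum_{X\in\Ll}\omega(\Nn(X))\le\theta\left|\binom Wa\setminus\Ll\right|.
\end{equation}
Define $g(X)=1/(\theta+\nu(X))$ for $X\in\Ll$, and $g(X)=0$ otherwise. If
equality holds in \eqref{eq:ratio}, then:
\begin{enumerate}
\item[\textup{(E1)}] $\Ll$ is nonempty, and $g$ takes equal values on any
two disjoint members of $\Ll$;
\item[\textup{(E2)}] if $a<r$, there are reals $\lambda_x$ with
$g(X)=\sum_{x\in X}\lambda_x$ for all $X\in\binom Wa$;
\item[\textup{(E3)}] if $a<r$ and $\nu(X)=1$ for some $X\in\Ll$, then
$\Ll=\binom Wa$;
\item[\textup{(E4)}] if $a=r$, then $\Ll$ contains at least one set from
every complementary pair.
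\end{enumerate}
\end{lemma}
\begin{proof}
Let $K=K_{a,a}$ and $\mu=\E g$. Let $(X,Y)$ be a uniformly random ordered
pair of disjoint $a$-sets. Since $g$ vanishes outside $\Ll$,
\[
 \langle g,Kg\rangle=\E\,g(X)g(Y)
 \le\E\left[\frac{g(X)^2+g(Y)^2}{2}\,\one_{X,Y\in\Ll}\right]
 =\E\bigl[\one_{X\in\Ll}\,g(X)^2\nu(X)\bigr].
\]
On $\Ll$ we have $g^2(\theta+\nu)=g$. By Lemma~\ref{lem:spectrum}, the
operator $K+\theta I$ is positive semidefinite, and it multiplies constants
by $1+\theta$. Therefore
\begin{equation}\label{eq:sandwich}
 (1+\theta)\mu^2\le\langle g,(K+\theta I)g\rangle\le\mu.
\end{equation}
Thus $(1+\theta)\mu\le1$, that is,
\[
 \sum_{X\in\Ll}\frac{1+\theta}{\theta+\nu(X)}\le\binom{a+r}{a}.
\]
Subtracting $|\Ll|$ and multiplying by $\theta$ gives \eqref{eq:ratio}.

At equality, $(1+\theta)\mu=1$, so $\Ll$ is nonempty and both inequalities
in \eqref{eq:sandwich} are tight. The second gives (E1). For $a<r$, the
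first gives $g\in U_0+U_1$, which yields (E2). If $\nu(X)=1$, then every
$a$-set $Y$ disjoint from $X$ is in $\Ll$, and $\nu(Y)=1$ by (E1).
Connectivity now gives (E3). For $a=r$, the left side of \eqref{eq:ratio}
counts the members of $\Ll$ whose complement is not in $\Ll$, and (E4)
follows.
\end{proof}

We next relate the weight to covering. A \emph{transversal} of a family is
a set that meets all its members. The following cross-intersecting form of
the ratio bound estimates the proportion of transversals of each size. The
weight turns out to be the value of this estimate at size $(r-a)/2$.

\begin{lemma}\label{lem:transversal}
Let $|R|=r$, $1\le a<r$, $\theta=a/r$, and let $\Nn\subseteq\binom Ra$ have
density $\nu>0$. Put
\[
 \rho=\frac{\theta(1-\nu)}{(1-\theta)\nu},\qquad
 \psi(\tau)=\frac{\rho\tau}{1-\tau+\rho\tau}\quad(0\le\tau<1).
\]
For every integer $0\le t\le r-a$, the proportion $u(t)$ of $t$-subsets of
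$R$ that are transversals of $\Nn$ is at most $\psi(t/r)$. Moreover,
\begin{equation}\label{eq:half}
 \omega(\Nn)=\psi\left(\frac{r-a}{2r}\right).
\end{equation}
\end{lemma}
\begin{proof}
We may assume $u=u(t)>0$, so $t\ge1$. Let $\tau=t/r$, and let $f$ and $h$
be the indicators of $\Nn$ and of its transversals of size $t$. Then
$\langle f,K_{a,t}h\rangle=0$, so
$\langle f-\nu,K_{a,t}(h-u)\rangle=-\nu u$. By the Cauchy--Schwarz
inequality and Lemma~\ref{lem:spectrum},
\[
 \nu^2u^2\le\frac{\theta\tau}{(1-\theta)(1-\tau)}\,\nu(1-\nu)\,u(1-u).
\]
This says that $u(1-\tau)\le\rho\tau(1-u)$, or $u\le\psi(\tau)$. Finally,
\[
 \psi\left(\frac{1-\theta}2\right)
 =\frac{\rho(1-\theta)}{1+\theta+\rho(1-\theta)}
 =\frac{\theta(1-\nu)}{(1+\theta)\nu+\theta(1-\nu)}
 =\omega(\Nn).\qedhere
\]
\end{proof}

If the numbers $(r-a_i)/2$ are integers with sum at least $r$, a random
cover of $R$ by sets of these sizes proves the inequality in the next lemma
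at once. Most of the proof deals with rounding and with equality.

\begin{lemma}\label{lem:local}
Let $|R|=r$, and let $\Nn_i\subseteq\binom R{a_i}$ for $1\le i\le q$, where
$1\le a_i\le r$ and $\sum_i(r-a_i)\ge2r$. Suppose there are no sets
$Y_i\in\Nn_i$ with $Y_1\cap\cdots\cap Y_q=\varnothing$. Then
\[
 \sum_{i=1}^q\omega(\Nn_i)\ge1.
\]
Equality implies one of the following:
\begin{enumerate}
\item[\textup{(a)}] one of the families is empty and all the others are
complete;
\item[\textup{(b)}] $\sum_i(r-a_i)=2r$, and for some $y\in R$ we have
$\Nn_i=\mathcal S_y(R,a_i)$ for all $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If some family is empty, the inequality is clear and equality gives (a).
So assume that all are nonempty. If $a_i=r$, then $\Nn_i=\{R\}$. This
family has weight zero, does not affect the hypotheses, and equals
$\mathcal S_y(R,r)$ for every $y$, so we discard it. Now $b_i=r-a_i$
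satisfies $1\le b_i\le r-1$ for all $i$, and hence $q\ge3$.

Write $\omega_i,\theta_i,\nu_i,\rho_i,\psi_i,u_i$ for the quantities
attached to $\Nn_i$ above. Let $t_i$ be integers with $0\le t_i\le b_i$ and
$\sum_it_i\ge r$. Apply a uniformly random permutation to a fixed cover of
$R$ by sets of sizes $t_1,\ldots,t_q$, and call the result
$T_1,\ldots,T_q$. Some $T_i$ is a transversal of $\Nn_i$, since otherwise
we could choose $Y_i\in\Nn_i$ disjoint from $T_i$ for every $i$. Thus
\begin{equation}\label{eq:cover}
 1\le\sum_iu_i(t_i)\le\sum_i\psi_i(t_i/r).
\end{equation}
Call $\Nn_i$ \emph{dense} if $\nu_i>\theta_i$, or equivalently $\rho_i<1$.

\medskip\noindent
\textbf{Case 1}: no family is dense.
Then $\omega_i\ge b_i/(2r)$ for all $i$, and the inequality follows.
At equality, $\sum_ib_i=2r$ and $\nu_i=\theta_i$ for all $i$, so
$u_i(t)\le t/r$. Given $i$, apply \eqref{eq:cover} with $t_i=1$ and
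$\sum_jt_j=r$. This gives $u_i(1)\ge1/r$, so the members of $\Nn_i$ have a
common point $y_i$. As $\nu_i=\theta_i$, we have
$\Nn_i=\mathcal S_{y_i}(R,a_i)$.

Suppose $y_i\ne y_j$, and choose sizes with sum $r$ and $t_i,t_j\ge1$.
The number of indices $l$ for which $T_l$ is a transversal of $\Nn_l$ is
always at least one, and its expectation is at most one. Yet it is at least
two when $y_i\in T_i$ and $y_j\in T_j$, an event of positive probability.
This contradiction proves (b).

\medskip\noindent
\textbf{Case 2}: exactly one family, say $\Nn_1$, is dense.
We show that $\sum_i\omega_i>1$. Suppose otherwise, and label the families
so that $\omega_2\ge\omega_i$ for $i\ge3$. Then $\omega_i\le1/2$ for
$i\ge3$.

Put $x_1=\lfloor b_1/2\rfloor+1\le b_1$ and
$\varepsilon=x_1-b_1/2\in\{1/2,1\}$. We have
\[
 \tau-\psi_1(\tau)=\frac{(1-\rho_1)\tau(1-\tau)}{1-(1-\rho_1)\tau}.
\]
Since $x_1>b_1/2$ and $x_1+b_1/2\le b_1+1\le r$, the positive numerator is
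at least as large at $\tau=x_1/r$ as at $\tau=b_1/(2r)$. The positive
denominator is strictly smaller there. By \eqref{eq:half},
\[
 \psi_1(x_1/r)<\omega_1+\varepsilon/r.
\]
Put $x_2=b_2/2$. Because $\sum_{i\ge3}b_i/2\ge r-(r-1)\ge\varepsilon$, we
can choose reals $x_i\in[0,b_i/2]$ for $i\ge3$ with
$\sum_{i\ge3}(b_i/2-x_i)=\varepsilon$. For $i\ge3$ and
$0<\tau\le b_i/(2r)$, we have $\tau\le\psi_i(\tau)\le\omega_i\le1/2$, so
\[
 \psi_i'(\tau)=\frac{\psi_i(\tau)(1-\psi_i(\tau))}{\tau(1-\tau)}\ge1.
\]
Hence $\sum_{i\ge3}\psi_i(x_i/r)\le\sum_{i\ge3}\omega_i-\varepsilon/r$.
Altogether,
\[
 \sum_i\psi_i(x_i/r)<\sum_i\omega_i\le1,
 \qquad \sum_ix_i=\sum_i\frac{b_i}2\ge r.
\]
Take $\xi$ uniformly from $[0,1)$ and set
\[
 t_i=\lfloor\xi+x_1+\cdots+x_i\rfloor-\lfloor\xi+x_1+\cdots+x_{i-1}\rfloor.
\]
These integers satisfy $0\le t_i\le\lceil x_i\rceil\le b_i$,
$\sum_it_i\ge r$, $\E t_i=x_i$, and $t_1=x_1$. For $i\ge2$, the function
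$\psi_i$ is concave, because $\rho_i\ge1$. Jensen's inequality gives
$\E\sum_i\psi_i(t_i/r)<1$, contrary to \eqref{eq:cover}.

\medskip\noindent
\textbf{Case 3}: at least two families, say $\Nn_1$ and $\Nn_2$, are dense.
Every member of $\Nn_2$ is a transversal of $\Nn_1$. If $a_1+a_2\le r$,
Lemma~\ref{lem:transversal} would give
$\nu_2\le\psi_1(\theta_2)<\theta_2$. Hence $a'=a_1+a_2-r\ge1$. Define
\[
 \Nn'=\{Y_1\cap Y_2:Y_1\in\Nn_1,\ Y_2\in\Nn_2,\ Y_1\cup Y_2=R\}
 \subseteq\binom R{a'}.
\]
Put $m_i=1-\nu_i$ and $\beta_i=b_i/r$, so that $m_i<\beta_i$ for $i=1,2$.
Choose a uniformly random $a'$-set, and divide its complement at random
into sets $Z_1,Z_2$ of sizes $b_1,b_2$. Each $R\setminus Z_i$ is a
uniformly random $a_i$-set. So the density $\nu'$ of $\Nn'$ satisfies
\[
 1-\nu'\le m_1+m_2<\beta_1+\beta_2=1-a'/r,
\]
and $\Nn'$ is dense. In terms of $m=1-\nu$ and $\beta=1-\theta$, the weight
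is
\[
 \Omega(\beta,m)=\frac m2-\frac{m(\beta-m)}{2(2-\beta-m)}.
\]
At $(\beta_1+\beta_2,m_1+m_2)$, the numerator of the last fraction is at
least the sum of its values at $(\beta_1,m_1)$ and $(\beta_2,m_2)$, and its
denominator is positive and smaller than at either point. Since the weight
increases with $m$,
\[
 \omega(\Nn')\le\Omega(\beta_1+\beta_2,m_1+m_2)\le\omega_1+\omega_2.
\]
As $r-a'=b_1+b_2$, replacing $\Nn_1,\Nn_2$ by $\Nn'$ preserves the
hypotheses. It lowers the number of dense families by one and does not
increase the total weight. Repeating this step leads to Case~2, so
$\sum_i\omega_i>1$.
\end{proof}

Under condition (ii) of Theorem~\ref{thm:types}, the first two parts will
be supplied by a complementary pair in a link. Let $a_1,a_2\ge1$,
$a_1+a_2=r$, $|W|=2r$, and $\Ll\subseteq\binom Wr$. Call $Z\in\Ll$
\emph{split} if there is a set $B$ with $B,W\setminus B\in\Ll$ and
$|Z\setminus B|=a_1$. Replacing $B$ by its complement shows that this
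definition is symmetric in $a_1$ and $a_2$.

\begin{lemma}\label{lem:split}
At most $\bigl|\binom Wr\setminus\Ll\bigr|$ members of $\Ll$ are not split.
\end{lemma}
\begin{proof}
Assume $a_1\le r/2$. Form three $r$-sets by adding three disjoint
$a_1$-sets to a common core of size $r-a_1$; this uses $r+2a_1\le2r$
points. With their complements they give three complementary pairs. Each
pair divides each of the other four sets into parts of sizes $a_1$ and
$a_2$.

Among these six sets, the unsplit members of $\Ll$ are no more numerous
than the non-members. Indeed, if no pair lies in $\Ll$, there are at most
three members and at least three non-members. If exactly one pair lies in
$\Ll$, there are at most two unsplit members and at least two non-members.
If two or more pairs lie in $\Ll$, every member is split. Averaging over
all permutations of $W$ proves the lemma.
\end{proof}

We now pass to a family $\F\subseteq\binom Vk$. Put $r=v-k$ and
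$\M=\binom Vk\setminus\F$, and note that
\begin{equation}\label{eq:excess}
 |\F|-\frac kr|\M|=\frac vr\left(|\F|-\binom{v-1}{k-1}\right).
\end{equation}
The \emph{link} of $D\subseteq V$ is
$\Ll_D=\{A\setminus D:D\subseteq A\in\F\}$, regarded as a family on
$V\setminus D$. Let $1\le a\le\min(k,r)$. For $A\in\F$ and $X\in\binom Aa$,
define
\[
 \Nn(A,X)=\Bigl\{Y\in\binom{V\setminus A}a:(A\setminus X)\cup Y\in\F\Bigr\},
 \qquad \omega(A,X)=\omega(\Nn(A,X)).
\]
Thus $\Nn(A,X)$ is the family $\Nn(X)$ of Lemma~\ref{lem:ratio} for the
link of $A\setminus X$. Sum \eqref{eq:ratio} over the links of all
$(k-a)$-sets. Each set in $\M$ is counted $\binom ka$ times, so
\begin{equation}\label{eq:budget}
 \sum_{A\in\F}\ \E_{X\in\binom Aa}\,\omega(A,X)\le\frac ar|\M|.
\end{equation}
Equality here forces equality in \eqref{eq:ratio} for every one of these
links. The next lemma treats the main equality case.

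\begin{lemma}\label{lem:star}
Let $1\le a<\min(k,r)$ and $|\F|=\binom{v-1}{k-1}$. Suppose that
\eqref{eq:budget} is an equality, and that $\omega(A,X)\in\{0,1\}$ for all
$A\in\F$ and $X\in\binom Aa$. Then $\F$ is a full star.
\end{lemma}
\begin{proof}
Let $|D|=k-a$, and suppose that $\Ll_D$ is not complete. By (E3), all terms
on the left of \eqref{eq:ratio} equal one. So $\Ll_D$ is intersecting, and
equality gives $|\Ll_D|=\binom{a+r-1}{a-1}$. By Lemma~\ref{lem:ekr}, it is
a full star. Every $(k-1)$-set contains a $(k-a)$-set, and therefore has
degree $1$ or $r+1$ in $\F$.

Suppose that some $A\in\F$ has no $(k-1)$-subset of degree one. Then
$A'=(A\setminus\{x\})\cup\{y\}\in\F$ for all $x\in A$ and $y\notin A$. Each
$(k-1)$-subset of $A'$ also lies in $A$ or in some
$(A\setminus\{x'\})\cup\{y\}$ with $x'\ne x$. So $A'$ has no
$(k-1)$-subset of degree one either. Iterating gives $\F=\binom Vk$, a
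contradiction.

Let $n_1$ be the number of $(k-1)$-sets of degree one. Counting the
$(k-1)$-subsets of the sets in $\M$ gives $rn_1=k|\M|$, so $n_1=|\F|$ by
\eqref{eq:excess}. Hence each member of $\F$ contains exactly one such set,
and Lemma~\ref{lem:rigidity} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Put $q=d+1$. Let $\F_0$ consist of the members of $\F$ that host no simplex
of type $\ba$ in $\F$. By a partition of $A\in\F$ we mean an ordered
partition $\pi=(X_1,\ldots,X_q)$ with $|X_i|=a_i$. We define a score
$S(A,\pi)\ge0$ that is at least one whenever $A\in\F_0$.

Condition (i) is equivalent to $\sum_i(r-a_i)\ge2r$. When it holds, set
\[
 S(A,\pi)=\sum_{i=1}^q\omega(A,X_i).
\]
For $Y_i\in\Nn(A,X_i)$, the sets $A_i=(A\setminus X_i)\cup Y_i$ belong to
$\F$ and satisfy $A\setminus A_i=X_i$ and $\bigcap_iA_i=\bigcap_iY_i$. So
Lemma~\ref{lem:local} gives $S(A,\pi)\ge1$ for $A\in\F_0$.

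Otherwise (ii) holds. Put $Z=X_1\cup X_2$ and $D=A\setminus Z$. Let
$\eta(A,Z)$ be $0$ if $Z$ is split in $\Ll_D$ and $1$ if not, and set
\[
 S(A,\pi)=\eta(A,Z)+\sum_{i=3}^q\omega(A,X_i).
\]
For $A\in\F_0$, one of these terms equals one. Indeed, suppose that $B$
splits $Z$ and that $Y_i\in\Nn(A,X_i)$ for $i\ge3$. Take
\[
 A_1=D\cup B,\qquad A_2=V\setminus B,\qquad
 A_i=(A\setminus X_i)\cup Y_i\quad(i\ge3).
\]
These sets are in $\F$. The sets $A\setminus A_1$ and $A\setminus A_2$
partition $Z$ with sizes $a_1$ and $a_2$. Also $A_1\cap A_2=D$, and each
point of $D$ is missed by some $A_i$ with $i\ge3$. So $A$ is a host.
Summing Lemma~\ref{lem:split} over the links of all $(k-r)$-sets gives
$\sum_{A\in\F}\E_Z\,\eta(A,Z)\le|\M|$.

In both cases, \eqref{eq:budget} now yields
\begin{equation}\label{eq:chain}
 |\F_0|\le\sum_{A\in\F}\E_\pi S(A,\pi)\le\frac kr|\M|.
\end{equation}
Together with \eqref{eq:excess}, this gives the stated number of hosts.

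Now suppose that $\F=\F_0$ and $|\F|=\binom{v-1}{k-1}$. Then
\eqref{eq:chain} is tight. Thus $S(A,\pi)=1$ for all $A$ and $\pi$, and
\eqref{eq:budget} is an equality for each $a_i$ to which it was applied.

\medskip\noindent
\textbf{Case 1}: condition (i) fails, so (ii) holds.
One term of $S(A,\pi)$ equals one, so $\omega(A,X_i)\in\{0,1\}$ for all
$i\ge3$. If $a_i<r$ for some $i\ge3$, Lemma~\ref{lem:star} applies.
Otherwise $v=qr>2r$. Suppose that $E,E'\in\M$ have disjoint complements.
Then $D=E\cap E'$ has size $k-r$, and $E\setminus D$, $E'\setminus D$ form
a complementary pair outside $\Ll_D$, contrary to (E4). Hence the
complements of the sets in $\M$ form an intersecting family of $r$-sets.
Its size is $\binom{v-1}{r-1}$, so it is a full star by
Lemma~\ref{lem:ekr}. Thus $\M$ consists of all $k$-sets avoiding one point,
and $\F$ is a full star.

\medskip\noindent
\textbf{Case 2}: condition (i) holds.
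At least three of the $a_i$ are smaller than $r$, and each pair $(A,\pi)$
satisfies (a) or (b) of Lemma~\ref{lem:local}. If (b) never occurs,
Lemma~\ref{lem:star} applies. We assume that (b) occurs for $(A,\pi)$, with
centre $y\in R=V\setminus A$, and derive a contradiction.

Exchanging two points between parts of $\pi$ leaves some part $X_i$ with
$a_i<r$ unchanged. The family $\Nn(A,X_i)$ is neither empty nor complete,
and it determines $y$. So the new partition also satisfies (b), with the
same centre. Such exchanges connect all partitions, and hence
\begin{equation}\label{eq:allstars}
 \Nn(A,X)=\mathcal S_y(R,a_i)
 \qquad\text{for all }i\text{ and all }X\in\binom A{a_i}.
\end{equation}

Suppose first that some $a=a_i$ satisfies $2\le a<r$. Fix
$z\in R\setminus\{y\}$ and let
\[
 P=\{x\in A:(A\setminus\{x\})\cup\{z\}\notin\F\}.
\]
Take $X\in\binom Aa$, and let $g$ and $\lambda_x$ be given by
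Lemma~\ref{lem:ratio} for the link of $A\setminus X$. By (a) and (b), every
member of this link has $\nu\in\{0,\theta,1\}$, where $\theta=a/r$. The
link is not complete, so (E3) excludes $\nu=1$. Thus $g$ takes values in
$\{0,\gamma,2\gamma\}$, where $\gamma=1/(2\theta)=g(X)$.

By \eqref{eq:allstars} and (E1), an $a$-set $Y\subseteq R$ has
$g(Y)=\gamma$ if $y\in Y$, and $g(Y)=0$ otherwise. Comparing such sets that
contain $y$ and differ by one exchange shows that $\lambda$ is constant on
$R\setminus\{y\}$. A set avoiding $y$ shows that the constant is zero. For
$x\in X$, evaluating $g$ on $x$ together with $a-1$ points of
$R\setminus\{y\}$ gives $\lambda_x\in\{0,\gamma,2\gamma\}$. These numbers
sum to $g(X)=\gamma$, so one of them is $\gamma$ and the rest vanish. Since
\[
 g((X\setminus\{x\})\cup\{z\})=\gamma-\lambda_x,
\]
we get $|X\cap P|=1$. This holds for every $X\in\binom Aa$. As $a\ge2$, it
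forces $|P|\le1$. But $a<k$, so some $a$-subset of $A$ then avoids $P$, a
contradiction.

It remains to treat the case in which every $a_i$ is $1$ or $r$. At least
three parts are then singletons. By (b), $r-1$ divides $2r$, so
$r\in\{2,3\}$. Put $C=A\cup\{y\}$. For each $x\in A$, \eqref{eq:allstars}
shows that $A'=C\setminus\{x\}\in\F$ and $\Nn(A',\{y\})=\{\{x\}\}$. This
family is neither empty nor complete, so \eqref{eq:allstars} holds for $A'$
as well, with centre $x$. Consequently, every member of $\F$ with at least
$k-1$ points in $C$ is contained in $C$.

Choose $D\in\binom C{k-2}$ and $z\notin C$. By (E1), the link of
$D\cup\{z\}$ is nonempty, so $B=D\cup\{z,z'\}\in\F$ for some $z'$.
Necessarily $z'\notin C$. Hence $r=3$ and $V\setminus C=\{z,z'\}$, and both
$B\setminus\{z\}$ and $B\setminus\{z'\}$ have degree one. A partition of
$B$ having $\{z\}$ and $\{z'\}$ as parts has score at least two. This
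contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $r=v-k$, the hypotheses say that $d<k\le dr$, so $r\ge2$. If
$k\le(d-1)r$, write $k$ as a sum of $d+1$ integers from $[1,r]$. Condition
(i) of Theorem~\ref{thm:types} then holds. If $k>(d-1)r$, then
\[
 d-1\le(d-2)r+1\le k-r\le(d-1)r.
\]
Take $a_1=1$, $a_2=r-1$, and $a_3,\ldots,a_{d+1}\in[1,r]$ with sum $k-r$.
Now condition (ii) holds. In either case Theorem~\ref{thm:types} gives the
bound and shows that only full stars can attain it. A full star does attain
it, since all its members share a point.
\end{proof}

\section{Proof of Theorem \ref{thm:nonuniform}}\label{sec:nonuniform}

Let $\F\subseteq2^V$ be $d$-simplex-free, where $2\le d<v$. In this section
write
\[
 \F_j=\F\cap\binom Vj,\qquad \delta_j=|\F_j|-\binom{v-1}{j-1}.
\]
Huang's theorem \cite{Huang}, or Theorem~\ref{thm:main}, gives
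$\delta_j\le0$ for $d<j\le dv/(d+1)$. Level $d$ and the levels above this
range can be larger than a star. We offset each such excess against another
level, beginning with level $d$.

\begin{lemma}\label{lem:twolevels}
We have $\delta_d+\delta_{d+1}\le0$. If equality holds, then some point lies
in every member of $\F$ of size at least $d$.
\end{lemma}
\begin{proof}
We use the following consequence of simplex-freeness.
\begin{itemize}
\item[$(*)$] If $|S|=d+1$ and $B_x\in\F$ satisfies
$B_x\cap S=S\setminus\{x\}$ for each $x\in S$, then the sets $B_x$ have a
common point outside $S$.
\end{itemize}
Take degrees in $\F_{d+1}$. For $A\in\F_{d+1}$, let $\sigma(A)$ be the sum
of $1/\deg(T)$ over the $d$-subsets $T$ of $A$ that are not in $\F_d$. If
one of these has degree one, then $\sigma(A)\ge1$. Otherwise, for each
$x\in A$ there is $B_x\in\F_d\cup\F_{d+1}$ with $B_x\cap A=A\setminus\{x\}$.
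By $(*)$, there is a point $y$ with $B_x=(A\setminus\{x\})\cup\{y\}$ for
all $x$. Changing a single $B_x$ cannot change $y$, so each $B_x$ is
unique. Thus all $d$-subsets of $A$ lie outside $\F_d$ and have degree two,
and $\sigma(A)=(d+1)/2>1$. It follows that
\[
 |\F_{d+1}|\le\sum_{A\in\F_{d+1}}\sigma(A)\le\binom vd-|\F_d|,
\]
which is the required inequality.

At equality, each member of $\F_{d+1}$ has exactly one $d$-subset outside
$\F_d$, and each $d$-set $T\notin\F_d$ has a unique extension
$T\cup\{c(T)\}$ in $\F_{d+1}$. By $(*)$, some $d$-set $T$ is not in $\F_d$.
Put $\alpha=c(T)$. For $z\notin T\cup\{\alpha\}$, the set $S=T\cup\{z\}$ is
not in $\F$. Represent each $d$-subset $T'$ of $S$ by itself if
$T'\in\F_d$, and by $T'\cup\{c(T')\}$ otherwise. By $(*)$, these
representatives share a point outside $S$, which must be $\alpha$. So every
such $T'$ lies outside $\F_d$ and has $c(T')=\alpha$.

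By repeated exchanges, the same is true of every $d$-set
$T\subseteq V\setminus\{\alpha\}$. The other $d$-subsets of
$T\cup\{\alpha\}$ then belong to $\F_d$. By $(*)$ with $S=T\cup\{\alpha\}$,
no member of $\F$ contains $T$ and avoids $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonuniform}]
Each member of a $d$-simplex has at least $d$ points. So the family
displayed in the theorem is $d$-simplex-free, and it has the stated size.
It contains all sets of size less than $d$. By Lemma~\ref{lem:twolevels},
it therefore suffices to prove that $\Delta=\sum_{j=d}^\ell\delta_j$
satisfies
\begin{equation}\label{eq:goal}
 \Delta<0\qquad\text{or}\qquad\Delta\le\delta_d+\delta_{d+1}.
\end{equation}
Since $\delta_v\le0$, this is clear for $v\le d+2$. Assume $v\ge d+3$, so
that $d+1\le dv/(d+1)$.

Let $I$ be the set of integers $s$ with $1\le s<v/(d+1)$, $v-s\le\ell$, and
$\delta_{v-s}>0$. For $s\in I$, partition $V$ at random into $d$ blocks of
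size $s$ and one block of size $v-ds$. The complements of the blocks form a
$d$-simplex, so at most $d$ of them belong to $\F$. Taking expectations,
and subtracting the identity $d(v-s)/v+ds/v=d$, gives
\[
 \frac{d\,\delta_{v-s}}{\binom vs}+\frac{\delta_{ds}}{\binom v{ds}}\le0.
\]
As $s\le ds\le v-s$, we have $\binom v{ds}\ge\binom vs$. Hence
$\delta_{ds}\le-d\,\delta_{v-s}$, and so $\delta_{ds}+\delta_{v-s}<0$.

For $s\in I$ we have $d\le ds<dv/(d+1)<v-s\le\ell$. The pairs of levels
$\{ds,v-s\}$ are therefore disjoint, and none contains $d+1$, because
$d\ge2$. Every unpaired level $j$ with $d<j\le\ell$ has $\delta_j\le0$. If
$1\in I$, then level $d$ is paired and $\Delta<0$. If $1\notin I$, then
levels $d$ and $d+1$ are both unpaired and
$\Delta\le\delta_d+\delta_{d+1}$. This proves \eqref{eq:goal}.
\end{proof}

\end{document}
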